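# Remembering a bit at high fault rates: short proofs without information theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** McCann and Pippenger proved that a cellular automaton can remember a bit at fault rate $1/2-\xi$ with degree $O(\xi^{-2}\log(1/\xi))$, even under adversarial transient and manufacturing faults. They also proved that degree $1/(4\xi^2)$ is necessary, even under independent random flips. We give short, self-contained proofs of both bounds, with the same or better constants. The upper bound is one induction with a coin-tossing estimate. The lower bound, which previously rested on the Evans–Schulman theory of information loss, follows from Cauchy–Schwarz after the noise is replaced by other variables with the same two moments. The same arguments also resolve the logarithmic gap between the bounds.

## 1. The theorem and its known proofs

A *binary cellular automaton* is a directed graph with finite out-degrees whose vertices, called *cells*, hold bits. At each time $t\ge1$, each cell computes its new state as a Boolean function of the states of its out-neighbours at time $t-1$. Different cells may use different functions. At time $0$ all cells hold the same bit $a$. A *site* is a pair $(v,t)$ consisting of a cell and a time, and it is *wrong* if its state is not $a$.

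Fix $0<\xi<1/2$ and put $\varepsilon=1/2-\xi$. Logarithms are natural. There are two fault models.

* **Random flips** (purely probabilistic transient faults). At each site with $t\ge1$, the computed state is complemented independently with probability $\varepsilon$.
* **Adversarial combined faults.** Each site with $t\ge1$ has a transient fault with probability $\alpha$. Each cell has a manufacturing fault, affecting all times $t\ge1$, with probability $\beta$. These events are independent, and $1-(1-\alpha)(1-\beta)=\varepsilon$. An omniscient adversary sets the states of the faulty sites.

The automaton *tolerates* the faults with error $\delta<1/2$ if every site is wrong with probability at most $\delta$, for both values of $a$ and every adversary.

An *$r$-tree* is a rooted subtree of the graph, with edges directed away from the root, that omits at most $r$ of the out-edges of each of its vertices. The main result of McCann and Pippenger [1] has two halves.

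**Theorem A (upper bound).** *Suppose every cell has odd out-degree at least $s$, computes the majority function, and is the root of an $r$-tree. If*
$$s+1\ \ge\ \frac{2}{\xi^2}\log\frac{4^r}{\xi},$$
*then the automaton tolerates adversarial combined faults with error $1/2-\xi/2$.*

**Theorem B (lower bound).** *If an automaton with out-degrees at most $d$ and arbitrary transition functions tolerates random flips, then $d\ge 1/(4\xi^2)$.*

Theorem A implies Theorem 2.2 of [1], which assumes a spanning $r$-tree and has an extra $3r$ on the right-hand side. Theorem B is Theorem 4.2 of [1], in the arXiv numbering.

### Previous proofs

The only proof of the upper bound that I know is the original one. It first proves a proposition about general monotone automata on trees, in terms of the thresholds of their transition functions. It then builds such an automaton from the given one and converts the parameters.

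The original proof of the lower bound quotes the Evans–Schulman theorem on noisy circuits [2] and applies Fano's inequality. The simplest complete version I know uses Polyanskiy and Wu's treatment of that theorem [3, §3]. It has three steps:

1. Prove the strong data-processing inequality for the binary symmetric channel [4].
2. Combine its conditional form with the chain rule, in an induction over sets of gates, to bound mutual information by a percolation probability.
3. Convert information to error probability by Fano's inequality.

Abbe and Boix [5] prove a related percolation bound for $\chi^2$-information by interpolation. Feder's earlier estimate [6] gives only $d\ge1/(2\xi)$.

### What is new

* The proof of Theorem A (§2) keeps the idea in [1] of induction over independent subtrees. It removes the intermediate proposition, the thresholds and the auxiliary automaton. The omitted edges are handled by a single conditioning.
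* The proof of Theorem B (§3) uses a different method, which I have not seen elsewhere. All three steps above are replaced by a short lemma about polynomials. It needs no entropy or divergence, no data-processing inequality and no induction over gates.

Sections 2 and 3 contain the whole proof of the two theorems. Section 4 recovers the applications in [1] to trees and hyperbolic tessellations. Section 5 is an addition that answers the question in [1] about the logarithmic gap.

## 2. Proof of Theorem A

Put $p=(1-\xi)/2$, so $1/4<p<1/2$. Fix an $r$-tree $T$ and define *bad* sites for its cells recursively. No site is bad at time $0$. For $t\ge1$, call $(v,t)$ *outvoted* if a majority of the out-edges of $v$ are either omitted from $T$ or lead to a child $w$ with $(w,t-1)$ bad. Call $(v,t)$ bad if it is faulty or outvoted.

Whatever the adversary does, every wrong site of a cell in $T$ is bad. So it suffices to show, by induction on $t$, that each site is bad with probability at most $p$.

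Let $v$ have out-degree $2k-1\ge s$. Its children have disjoint subtrees, so they are bad at time $t-1$ independently, each with probability at most $p$. For comparison, toss a coin with heads probability $p$ for each out-edge of $v$. The chance that $(v,t)$ is outvoted is at most the chance of a majority of heads, *conditioned on heads at the omitted edges*.

The conditioning event has probability at least $4^{-r}$. There are $4^{k-1}$ outcomes with a majority of heads, each of probability at most $p^k(1-p)^{k-1}$. Since $4p(1-p)=1-\xi^2$,
$$\Pr[(v,t)\text{ is outvoted}]\ \le\ 4^r\,\frac{(1-\xi^2)^k}{4(1-p)}\ \le\ \frac{4^r}{2}\,e^{-(s+1)\xi^2/2}. \tag{1}$$
By hypothesis this is at most $\xi/2$. Hence $(v,t)$ is bad with probability at most $\varepsilon+\xi/2=p$. ∎

## 3. Proof of Theorem B

Put $\theta=2\xi$. Let $M$ be a vector of independent coordinates with
$$M_i=\begin{cases}1/\theta&\text{with probability }\theta^2,\\ 0&\text{otherwise.}\end{cases}$$

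**Lemma 1.** *If $F$ is a real multilinear polynomial with $|F|\le1$ on $\{-1,1\}^n$, then*
$$F(\theta,\dots,\theta)^2\le\Pr[F(M)\ne0].$$

*Proof.* Let $N$ be a vector of independent $\pm1$ variables of mean $\theta$. Both $M_i$ and $N_i$ have mean $\theta$ and second moment $1$. Since $F^2$ has degree at most two in each variable, $\mathbb E[F(M)^2]=\mathbb E[F(N)^2]\le1$. By multilinearity and Cauchy–Schwarz,
$$F(\theta,\dots,\theta)^2=\big(\mathbb E F(M)\big)^2\le \mathbb E[F(M)^2]\,\Pr[F(M)\ne0]\le\Pr[F(M)\ne0].\qquad∎$$

*Proof of Theorem B.* Fix a site $(v,t)$ with $t\ge1$. Its state is determined by $a$ and the flips at finitely many sites $u$. Let these flips occur independently with probabilities $(1-z_u)/2$, where $z_u\in[-1,1]$, and set
$$F(z)=\Pr[(v,t)\text{ has state }1\mid a=1]-\Pr[(v,t)\text{ has state }1\mid a=0].$$
Each pattern of flips has probability $\prod_u(1\pm z_u)/2$, so $F$ is a multilinear polynomial. Clearly $|F|\le1$ on the cube. The actual noise has every $z_u=\theta$, so tolerance with error $\delta$ gives $F(\theta,\dots,\theta)\ge1-2\delta>0$.

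A *chain* is a sequence of sites $(v_t,t),(v_{t-1},t-1),\dots,(v_1,1)$ in which $v_t=v$ and each $v_{j-1}$ is an out-neighbour of $v_j$. There are at most $d^{t-1}$ chains.

Suppose $z_u=0$ on a set $C$ of sites that meets every chain. Flipping a bit with probability $1/2$ is equivalent to overwriting it with a fresh fair coin. Every route from the initial states to $(v,t)$ passes through an overwritten site, so the law of the state at $(v,t)$ does not depend on $a$, and $F(z)=0$. Thus setting the variables in $C$ to zero leaves a polynomial that vanishes on a cube. It therefore vanishes for *all real* values of the other variables, including $1/\theta$.

Consequently $F(M)\ne0$ only if $M$ is nonzero at all $t$ sites of some chain. By Lemma 1 and the union bound,
$$(1-2\delta)^2\ \le\ \Pr[F(M)\neq0]\ \le\ d^{\,t-1}\theta^{2t}.$$
Taking $t$-th roots and letting $t\to\infty$ gives $d\theta^2\ge1$. ∎

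Exchanging random variables that have the same first two moments is the idea behind Lindeberg's method and the invariance principle [7]. Here the exchange is exact. The interpretation of $\theta^2$ as a percolation parameter appears in [3].

## 4. Trees and hyperbolic tessellations

Regard each undirected edge as two opposite directed edges. In *full majority voting*, a vertex of even degree also gets a loop, so that it votes on its own state. The hyperbolic tessellation $\{m,q\}$ has $q$ regular $m$-gons meeting at each vertex.

**Corollary.** *Full majority voting on the following graphs tolerates adversarial combined faults, with error $1/2-\xi/2$, whenever $q+1\ge(2/\xi^2)\log(c/\xi)$.*

| Graph | $q$ odd | $q$ even |
|---|---|---|
| $q$-regular tree | $c=4$ | $c=16$ |
| hyperbolic tessellation $\{m,q\}$ | $c=1024$ | $c=4096$ |

This contains Corollaries 2.3 and 2.4 of [1]. The tessellations are treated there by describing their distance shells, and an extension to irregular plane graphs is credited to McCann's thesis. We use instead a standard Euler-formula count, of the kind used in small cancellation theory.

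**Lemma 2.** *Consider a simple plane graph with finite degrees, all at least $6$, in which each cycle encloses finitely many vertices. Then every vertex is the root of a $5$-tree.*

*Proof.* Call a walk *straight* if it never backtracks and, at each intermediate vertex, leaves at least two other edges on each side. This forbids five continuations at each step. So it suffices to show that distinct straight walks from a given root have distinct endpoints.

Suppose not. If some straight walk repeats a vertex, take the cycle closed by its first repetition. Otherwise take two straight walks with the same endpoint, and follow them from where they separate to where they next meet. Either way we obtain a cycle at all but at most two of whose vertices at least two edges point inward.

Say the cycle has $b$ vertices and encloses $i$ others. The subgraph on and inside it has degree sum at least $6i+4b-4$, hence at least $3i+2b-2$ edges. Join one new outside vertex to all $b$ vertices of the cycle. The result is a simple planar graph with $n=i+b+1$ vertices and at least $3n-5$ edges. This contradicts Euler's bound of $3n-6$. ∎

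*Proof of the Corollary.* For odd $q$, apply Theorem A with $r=1$ for the tree, omitting the edge to the parent. For the tessellation use $r=5$ and Lemma 2, which applies because the hypothesis forces $q\ge6$. For even $q$, omit the loops as well, which gives $r=2$ and $r=6$. ∎

## 5. The logarithmic gap

McCann and Pippenger asked about the factor $\log(1/\xi)$ between their bounds. The arguments above show that it is the cost of the adversary.

**Theorem C.**

1. *For random flips, the conclusion of Theorem A holds under the degree condition $s+1\ge(2/\xi^2)\log(2\cdot4^r)$.*
2. *Any automaton with out-degrees at most $d$ that tolerates adversarial transient faults (that is, $\beta=0$) satisfies*
$$d\ \ge\ \frac{1-4\xi^2}{4\xi^2}\,\log\frac1{8\xi}.$$

*Hence, as $\xi\to0$, the least possible degree is $\Theta(\xi^{-2})$ for random flips and $\Theta(\xi^{-2}\log(1/\xi))$ for adversarial transient faults.*

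On directed trees, the order of magnitude in part 1 already follows from Evans and Schulman's analysis of majority formulas [8].

*Proof.* (1) A random flip is equivalent to setting the state to $1-a$ with probability $\varepsilon$, setting it to $a$ with probability $\varepsilon$, and leaving it alone with probability $2\xi$. Repeat §2, now calling a site bad if it is set to $1-a$, or is both left alone and outvoted. The right side of (1) is at most $1/4$. So a site is bad with probability at most $\varepsilon+2\xi/4=p$.

(2) Fix a cell $v$. Let the adversary flip every faulty site at time $1$, and make $(v,2)$ wrong whenever it is faulty. Let $Y$ be the value computed at $(v,2)$ before any fault there, and let $Q_a$ be the probability that $Y\ne a$ when the initial bit is $a$. The fault at $(v,2)$ is independent of $Y$, so tolerance gives $\varepsilon+(1-\varepsilon)Q_a<1/2$. Hence $Q_a<2\xi$.

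Define $F$ for $Y$ as in §3. It has at most $d$ variables, one for each out-neighbour of $v$ at time $1$. We have $F(0,\dots,0)=0$ and $F(\theta,\dots,\theta)=1-Q_0-Q_1$. By Lemma 1,
$$1-8\xi\ \le\ (1-Q_0-Q_1)^2\ \le\ \Pr[M\ne0]\ \le\ 1-(1-4\xi^2)^d.$$
Thus $(1-4\xi^2)^d\le8\xi$. Take logarithms and use $-\log(1-x)\le x/(1-x)$.

The final assertion follows by combining these bounds with Theorems A and B. ∎
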